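\documentclass{amsart}
\usepackage{amsfonts, amssymb}
\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{lem}[thm]{Lemma}
 \newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
 \newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
 \newtheorem{rem}{Remark}[section]

\renewcommand{\c}{\curvearrowright}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\PMF}{\mathcal{PMF}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}

\begin{document}
\title[A short proof of orbit equivalence rigidity]{A short proof of orbit equivalence rigidity \\ for the mapping class group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kida's theorem that every ergodic, essentially free, finite-measure-preserving action of a finite index subgroup of a product of mapping class groups of surfaces with higher complexity is orbit equivalence superrigid. The proof rests on the Thurston compactification and the commutation of Dehn twists. It does not use amenability, the hyperbolicity of the curve complex, measured groupoids or bounded cohomology.
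\end{abstract}

\maketitle

\section{Introduction}\label{sec-int}

The purpose of this note is to reprove the main theorem of \cite{kida-oe} from classical facts about surfaces, without appeal to the measure equivalence theory of the mapping class group developed in \cite{kida}, \cite{kida-mer}. Discrete groups are assumed to be countable. An action is called {\it standard} if it is essentially free and preserves a finite positive measure on a standard Borel space. Null sets are ignored throughout.

We begin with the equivalence relations between actions which are to be compared.

\begin{defn}
Two standard actions $\Gamma \c X$ and $\Lambda \c Y$ are {\it conjugate} if some measure class preserving isomorphism $X\to Y$ is equivariant with respect to an isomorphism $\Gamma \to \Lambda$. They are {\it weakly orbit equivalent (WOE)} if there is a measure class preserving isomorphism $f\colon A\to B$, between Borel subsets with $\Gamma A=X$ and $\Lambda B=Y$, such that $f(\Gamma x\cap A)=\Lambda f(x)\cap B$ for a.e.\ $x\in A$. When $A=X$ and $B=Y$, they are {\it orbit equivalent (OE)}.
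\end{defn}

An action $\Gamma \c X$ is {\it induced} from the action of a subgroup $\Gamma_0$ on a $\Gamma_0$-invariant subset $X_0$ if the sets $\gamma X_0$, $\gamma \in \Gamma /\Gamma_0$, partition $X$.

\begin{defn}
Two ergodic standard actions $\Gamma \c X$ and $\Lambda \c Y$ are {\it virtually conjugate} if, for some finite normal subgroups $N<\Gamma$ and $N'<\Lambda$, the actions $\Gamma /N\c X/N$ and $\Lambda /N'\c Y/N'$ are induced from conjugate ergodic standard actions of finite index subgroups. An ergodic standard action is {\it OE superrigid} if it is virtually conjugate to every ergodic standard action of a discrete group to which it is WOE.
\end{defn}

Actions of infinite amenable groups are as far from superrigid as possible \cite{ow}. Furman \cite{furman1}, \cite{furman2} found superrigid actions of higher rank lattices, and Monod and Shalom \cite{ms} proved rigidity theorems for products of negatively curved groups. Kida showed that for mapping class groups no hypothesis on the action is needed beyond ergodicity.

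Surfaces are connected, compact and orientable. If $M=M_{g,p}$ has genus $g$ and $p$ boundary components, set $\kappa(M)=3g+p-4$. We denote by $\Gamma(M)^{\diamond}$ the group of diffeomorphisms of $M$ modulo isotopy, and by $\Gamma(M)$ its orientation-preserving subgroup.

\begin{thm}[Kida {\cite[Theorem 1.1]{kida-oe}}]\label{thm-main}
Let $M_1,\ldots ,M_n$ be surfaces with $\kappa(M_i)>0$, and let $\Gamma$ have finite index in $\Gamma(M_1)^{\diamond}\times \cdots \times \Gamma(M_n)^{\diamond}$. Then all ergodic standard actions of $\Gamma$ are OE superrigid.
\end{thm}

We also recover the sharper conclusions of \cite[Theorems 1.2--1.4]{kida-oe}. An action is {\it aperiodic} if its restriction to each finite index subgroup is ergodic.

\begin{thm}[Kida]\label{thm-special}
Let $\Gamma$ be as above, with no $M_i$ equal to $M_{1,2}$ or $M_{2,0}$. Let $\alpha$ and $\beta$ be WOE ergodic standard actions of $\Gamma$ and of a discrete group $\Lambda$. Then $\alpha$ and $\beta$ are conjugate in each of the following cases:
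\begin{enumerate}
\item[(i)] both are aperiodic, and $\Lambda$ has no non-trivial finite normal subgroup;
\item[(ii)] $\alpha$ is aperiodic and is OE to $\beta$;
\item[(iii)] $\alpha$ is aperiodic and $\Lambda =\Gamma$;
\item[(iv)] $n=1$, $\Lambda =\Gamma$, and $\Gamma$ is normal in $\Gamma(M_1)^{\diamond}$.
\end{enumerate}
\end{thm}

The difficulty is to attach an automorphism of the curve complex to almost every point of a self measure equivalence coupling (Theorem \ref{thm-self}). Kida \cite{kida}, \cite{kida-mer} does this by using the hyperbolicity of the curve complex \cite{mm} and the amenability of the action on its boundary to classify subgroupoids. He then characterizes the subgroupoids generated by Dehn twists in terms of amenability and normality. Products require, in addition, the technique of \cite{ms} and a non-vanishing theorem in bounded cohomology \cite{ham}. This scheme is surveyed in \cite{kida-intro}, and it underlies the later work \cite{hh}, \cite{gh}, \cite{eh}, \cite{gurieva}.

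Our proof does not characterize any subgroup abstractly. It has three steps.
\begin{enumerate}
\item[(1)] Push a base point of Teichm\"uller space to infinity by the powers of a Dehn twist, read through the coupling. The weak limit yields a measure on curves and on classes of minimal foliations which is invariant under the centralizer of the twist. This replaces the use of amenability.
\item[(2)] A twist can preserve at most two classes of minimal foliations, and commuting twists preserve the same ones. The curve complex is connected, so the whole group would preserve them, which is impossible. Thus the limit lives on curves.
\item[(3)] The same holds with the two groups exchanged. Two integrations then show that the limits are Dirac measures and define an automorphism of the curve complex.
\end{enumerate}
The limit in (1) also separates the factors of a product. Apart from textbook material, we quote the Ivanov--Korkmaz--Luo theorem and Furman's construction of a coupling from a WOE. Both are also used in \cite{kida-oe}.

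\begin{rem}
Several devices below are borrowed. The use of triples and of maximal invariant sets in (2) is due to Adams \cite{adams} and, for surfaces, to Kida \cite{kida}. The simplex $\partial A$ is modelled on the canonical reduction systems of \cite{blm}, \cite{ivanov1}, \cite{kida}. The convexity argument in Lemma \ref{lem-limit} is the one in Popa's intertwining criterion \cite{popa}. Applying a boundary on which right translations act trivially to a centralizer is in the spirit of \cite{ozawa}, \cite{bip}; for the Thurston boundary, compare \cite{km}. Matching the factors of two products by counting follows \cite{ms}. Section \ref{sec-oe} is Furman's argument \cite{furman1}, \cite{furman2} as adapted in \cite{ms}, \cite{kida-mer}, \cite{kida-oe}, and we claim no novelty for it.

For closed surfaces, Chifan \cite{chifan} has recently proved a von Neumann algebraic relative of Proposition \ref{prop-curve}, using tight geodesics, exactness and model theory. Chifan, Flood and Suzuki \cite{cfs} build on his result, and they too propagate information along commuting twists by connectedness.
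\end{rem}

\section{Preliminaries}\label{sec-pre}

Fix a surface $M$ with $\kappa(M)>0$. Let $V(M)$ be the set of {\it curves}, that is, isotopy classes of non-trivial, non-peripheral simple closed curves. We write $I$ for the geometric intersection number and $t_a$ for the Dehn twist about $a$. Curves $a$, $b$ are {\it disjoint} if $I(a,b)=0$. The simplices of the curve complex $C(M)$ are the non-empty sets of pairwise disjoint curves. The following four groups of facts are classical; see \cite{fm}, \cite{flp}, \cite{ivanov1}, and for minimal foliations \cite{rees}, \cite[Section 1]{km}.

\smallskip
\noindent (S1) {\it Curves.} The complex $C(M)$ is connected, and any two curves intersect a common curve. We have $gt_ag^{-1}=t_{ga}$ for $g\in \Gamma(M)$, and $I(t_a^kb,b)=|k|I(a,b)^2$. If $\sigma$ is a simplex or is empty, then each curve $b\notin \sigma$ intersects some curve $d$ disjoint from all members of $\sigma$. Twisting about $d$ shows that {\it the pointwise stabilizer of $\sigma$ in $\Gamma(M)$ has only infinite orbits in $V(M)\setminus \sigma$.}

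\smallskip
\noindent (S2) {\it Foliations.} Multiples of curves are dense in the space $\MF$ of non-zero measured foliations, and the projectivization $\PMF$ is compact. The function $I$ extends to $\MF \times \MF$ continuously and homogeneously, with $I(F,F)=0$. If $I(a,F)>0$, then $t_a^kF\to a$ in $\PMF$ as $k\to \infty$. Put
\[Z(F)=\{ F'\in \PMF : I(F,F')=0\}.\]
We call $F$ {\it minimal} if the compact set $Z(F)$ contains no curve. In that case every $F'\in Z(F)$ is topologically equivalent to $F$, and $Z(F')=Z(F)$.

\smallskip
\noindent (S3) {\it Filling.} For $A\subset V(M)$, let $A^{\perp}$ be the set of curves disjoint from all members of $A$. We say that $A$ {\it fills} if $A^{\perp}=\emptyset$. A filling set has a finite filling subset. If $A$ is finite and fills, then its stabilizer is finite, the function $\sum_{a\in A}I(a,\cdot)$ is positive on $\MF$, and each of its sublevel sets contains only finitely many curves. If $A$ is non-empty and does not fill, then $\partial A=A^{\perp}\cap A^{\perp \perp}$ is a simplex. It is non-empty because it contains the non-peripheral boundary curves of the subsurface filled by $A$.

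\smallskip
\noindent (S4) {\it The Thurston compactification.} The group $\Gamma(M)$ acts properly discontinuously on the Teichm\"uller space $\T$, which is open in the compact metrizable $\Gamma(M)$-space $\overline{\T}=\T \cup \PMF$. A point $z\in \overline{\T}$ is the projective class of a non-zero function $\ell_z$ on $V(M)$, namely hyperbolic length or $I(z,\cdot)$, and the topology is that of projective pointwise convergence. The length functions of two points of $\T$ have bounded ratio.

\smallskip
Let $\E =\E(M)$ be the set of all $Z(F)$ with $F$ minimal. By (S2), foliations lying in distinct members of $\E$ have positive intersection number. We regard $\E$ as a subset of the space of non-empty compact subsets of $\PMF$. The map $Z$ is upper semicontinuous, hence Borel. If $s$ is a Borel selector for compact sets, then $\E$ consists of those $P$ with $s(P)$ minimal and $Z(s(P))=P$. So $\E$ is a standard Borel space.

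For $R\geq 1$, put
\[Q_R=\{ (z,z')\in \overline{\T}\times \overline{\T}: \ell_z(a)\ell_{z'}(b)\leq R\, \ell_z(b)\ell_{z'}(a)\text{ for all }a,b\in V(M)\}.\]
These sets are closed and $\Gamma(M)$-invariant, they increase with $R$, and their union contains $\T \times \T$.

\begin{lem}\label{lem-r}
There is a $\Gamma(M)$-equivariant Borel map $r\colon \PMF \to \Prob(V(M)\sqcup \E)$ such that $r(F)=r(F')$ whenever $(F,F')\in \bigcup_RQ_R$.
\end{lem}

\begin{proof}
For minimal $F$, let $r(F)$ be the Dirac measure at $Z(F)$. Otherwise $A=V(M)\cap Z(F)$ is non-empty and, by (S3), does not fill; let $r(F)$ be the uniform measure on $\partial A$. Then $r(F)$ depends only on $Z(F)$. If $(F,F')\in Q_R$, then by density $I(F,a)I(F',b)\leq R\, I(F,b)I(F',a)$ for all $a,b\in \MF$. Hence $Z(F)=Z(F')$.
\end{proof}

\begin{lem}\label{lem-triple}
There is a $\Gamma(M)$-equivariant Borel map from the set of triples of distinct points of $\E$ to $\Prob(\Gamma(M))$. Moreover, $V(M)\sqcup \E$ has no $\Gamma(M)$-invariant probability measure.
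\end{lem}

\begin{proof}
Fix a finite filling set $A$ and put $\Vert F\Vert =\sum_{a\in A}I(a,F)$. Let $z=(Z_1,Z_2,Z_3)$ be a triple of distinct points. Each point of $Z_1\times Z_2\times Z_3$ has a unique lift $(F_1,F_2,F_3)\in \MF^3$ whose three mutual intersection numbers equal $1$. Let $w(z)$ be the maximum of $\Vert F_1\Vert +\Vert F_2\Vert$ over these lifts. By compactness, $w$ is finite and continuous.

Fix one lift. Since $Z_1\cap Z_2=\emptyset$ and $\PMF$ is compact, there is $\varepsilon >0$ with $I(\cdot ,F_1)+I(\cdot ,F_2)\geq \varepsilon \Vert \cdot \Vert$. Therefore
\[w(g^{-1}z)\geq \sum_{a\in A}\bigl(I(ga,F_1)+I(ga,F_2)\bigr)\geq \varepsilon \sum_{a\in A}\Vert ga\Vert .\]
By (S3), the right side tends to infinity as $g$ leaves finite subsets of $\Gamma(M)$. Send $z$ to the uniform measure on the finite set of $g$ minimizing $w(g^{-1}z)$. This is the required map.

All orbits in $V(M)$ are infinite. Suppose that $\eta$ is an invariant probability measure on $\E$. The infinite group $\Gamma(M)$ carries no invariant probability measure, so $\eta^{\otimes 3}$ vanishes on triples of distinct points. Thus $\eta$ is supported on at most two points. Each of them is a closed subset of $\PMF$ invariant under $t_a^2$ for any curve $a$, and so contains $a$ by (S2). This contradicts minimality.
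\end{proof}

\begin{thm}[\cite{ivanov3}, \cite{korkmaz}, \cite{luo}]\label{thm-ikl}
The natural homomorphism $\Gamma(M)^{\diamond}\to \Aut(C(M))$ has finite kernel and image of finite index. It is an isomorphism unless $M$ is $M_{1,2}$ or $M_{2,0}$.
\end{thm}

From now on, $M_1,\ldots ,M_n$ are as in Theorem \ref{thm-main}. We put
\[G_i=\Gamma(M_i),\quad G=\prod_iG_i,\quad G^{\diamond}=\prod_i\Gamma(M_i)^{\diamond},\quad V_i=V(M_i),\quad \E_i=\E(M_i),\]
and $V=\bigsqcup_iV_i$. Curves on different surfaces are declared disjoint. Let $\Aut(C)$ be the group of permutations of $V$ preserving both disjointness and intersection, and let $\pi \colon G^{\diamond}\to \Aut(C)$ be the natural homomorphism. By (S1), $\Aut(C)$ permutes the sets $V_i$. It follows from Theorem \ref{thm-ikl} that $\pi$ has finite kernel and image of finite index. In particular, $\Aut(C)$ is countable. We write $G(a)$ and $G(a_1,a_2)$ for the pointwise stabilizers of curves in $G$.

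\section{Self ME couplings}\label{sec-self}

A {\it ME coupling} of two discrete groups is a standard Borel space with a non-zero $\sigma$-finite measure $m$ and commuting measure-preserving actions of the two groups, each essentially free and with a fundamental domain of finite measure. The quotient by a subgroup of either group is measured by means of a fundamental domain, and the other group preserves this measure. Let $H^{\diamond}$, $H$, $H_j$ be second copies of $G^{\diamond}$, $G$, $G_j$. In this section we prove the following result of \cite{kida-mer}.

\begin{thm}\label{thm-self}
For every ME coupling $\Sigma$ of $G^{\diamond}$ and $H^{\diamond}$, there is a Borel map $\Phi \colon \Sigma \to \Aut(C)$ such that $\Phi(ghx)=\pi(g)\Phi(x)\pi(h)^{-1}$ for all $g\in G^{\diamond}$, $h\in H^{\diamond}$ and a.e.\ $x\in \Sigma$.
\end{thm}

Until the proof of this theorem, $\Sigma$ is any ME coupling of $G$ and $H$, and $X\subset \Sigma$ is a fundamental domain for $H$. The group $H$ acts on $V_j$, on $\E_j$ and, by left multiplication, on $H_j$ through its $j$-th coordinate.

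\begin{defn}
Let $K$ be a subgroup of $G$ and let $W$ be a standard Borel $H$-space. A {\it $K$-field on $W$} is a Borel family $(\nu_x)_{x\in \Sigma}$ of measures on $W$, of mass at most $1$ and possibly zero, such that
\[\nu_{ghx}=h\nu_x\quad \text{for all }g\in K,\ h\in H\text{ and a.e.\ }x\in \Sigma .\]
We say that $K$ is {\it $j$-unbounded} if every $K$-field on $H_j$ is zero.
\end{defn}

Products and countable convex combinations of $K$-fields are $K$-fields. So are their restrictions to invariant subsets of $W$ and their images under equivariant maps $W\to \Prob(W')$. A field may also be normalized to have mass $1$ wherever it is non-zero.

\begin{lem}\label{lem-zero}
{\rm (i)} Every $G$-field on $V_j\sqcup \E_j$ is zero. {\rm (ii)} If $K<G$ is infinite, then every $K$-field on $H$ is zero.
\end{lem}

\begin{proof}
In (i), $\int_{\Sigma /G}\nu_x\, dm$ is a finite $H$-invariant measure, so it vanishes by Lemma \ref{lem-triple}. In (ii), the function $x\mapsto \nu_x(\{ e\})$ is $K$-invariant, and its integral over $\Sigma$ is $\int_X\nu_x(H)\, dm<\infty$. Since $K$ is infinite and has a fundamental domain, the integral is zero.
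\end{proof}

\begin{lem}\label{lem-max}
Let $K<G$. Suppose that $W$ is countable, or that $W=\E_j$ and $K$ is $j$-unbounded. Then there is a $K$-field on $W$ whose support $W^K(x)$ contains that of any other $K$-field for a.e.\ $x$, and
\begin{equation}\label{eq-nat}
W^K(ghx)=hW^{g^{-1}Kg}(x)\qquad (g\in G,\ h\in H).
\end{equation}
If $K$ is $j$-unbounded, then for a.e.\ $x$ the set $\E_j^K(x)$ has at most two points and $V_j^K(x)$ does not fill $M_j$.
\end{lem}

\begin{proof}
Let $K$ be $j$-unbounded and let $\nu$ be a $K$-field on $\E_j$. By Lemma \ref{lem-triple}, the restriction of $\nu^{\otimes 3}$ to triples of distinct points maps to a $K$-field on $H_j$, and so it vanishes. Hence $\nu_x$ is supported on at most two points. Likewise, the filling $k$-tuples in $V_j$ form a countable $H_j$-set with finite stabilizers, which admits an equivariant map to $\Prob(H_j)$. So for a $K$-field $\nu$ on $V_j$, the field $\nu^{\otimes k}$ vanishes on filling tuples for all $k$, and the support of $\nu_x$ does not fill.

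Let $\chi$ be a finite measure with full support if $W$ is countable, and the counting measure if $W=\E_j$. In both cases $\int_X\chi(\operatorname{supp}\nu_x)\, dm$ is bounded over all $K$-fields $\nu$. A convex combination of a maximizing sequence, with positive coefficients, attains the supremum. Averaging it with any other field shows that its support is the largest. Finally, $\nu \mapsto (\nu_{gx})_x$ is a bijection from $K$-fields to $g^{-1}Kg$-fields, and this gives \eqref{eq-nat}.
\end{proof}

The next lemma is the source of all the fields we need.

\begin{lem}\label{lem-limit}
Let $K<G$ be $j$-unbounded, and let $L$ be its centralizer in $G$. Then there is an $L$-field of probability measures on $V_j\sqcup \E_j$.
\end{lem}

\begin{proof}
Let $p\colon \Sigma \to H_j$ be the $H$-equivariant map equal to $e$ on $X$. We first find $g_k\in K$ such that
\begin{equation}\label{eq-escape}
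m(\{ x\in X: p(g_kx)\in B\})\to 0\quad \text{for every finite }B\subset H_j.
\end{equation}
Consider the Hilbert space of $H$-equivariant maps $\xi \colon \Sigma \to \ell^2(H_j)$ which are square integrable on $X$. Precomposition with elements of $K$ is unitary. There is no non-zero invariant vector $\xi$, since normalizing $|\xi(x)|^2$ would give a non-zero $K$-field on $H_j$. Put $\xi(x)=1_{\{ p(x)\}}$ and $\eta(x)=1_{p(x)B}$. The vector of least norm in the closed convex hull of $\{ \xi \circ g: g\in K\}$ is invariant, and hence is zero. So the non-negative numbers $\langle \xi \circ g,\eta \rangle =m(\{ x\in X: p(gx)\in B\})$ have infimum zero. Letting $B$ exhaust $H_j$, we obtain \eqref{eq-escape}.

Fix a point $o$ in the Teichm\"uller space $\T$ of $M_j$, and put $z_k(x)=p(g_kx)o$. After passing to a subsequence, the maps $x\mapsto \delta_{z_k(x)}$ converge weak* in the dual of the separable space $L^1(\Sigma ;C(\overline{\T}))$. The limit is an $H$-equivariant family $\nu_x\in \Prob(\overline{\T})$. By \eqref{eq-escape} and proper discontinuity, $\nu_x$ is supported on $\PMF$.

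Fix $l\in L$. Along a further subsequence, the Dirac measures at $(z_k(x),z_k(lx))$ converge in the same sense to probability measures $\theta_x$ with marginals $\nu_x$ and $\nu_{lx}$. The function $u(x)=p(x)^{-1}p(lx)$ is $H$-invariant. Because $l$ commutes with $g_k$,
\[(z_k(x),z_k(lx))=p(g_kx)\cdot (o,\, u(g_kx)o).\]
Now $g_k$ preserves the measure on $\Sigma /H$, so the distribution of $u(g_kx)$ for $x\in X$ does not depend on $k$. As $Q_R$ is closed and invariant, it follows that
\[\int_X\theta_x(Q_R)\, dm\geq m(\{ x\in X: (o,u(x)o)\in Q_R\}).\]
The right side tends to $m(X)$ as $R\to \infty$. Thus $\theta_x$ is concentrated on pairs of foliations in $\bigcup_RQ_R$, and Lemma \ref{lem-r} gives $\int r\, d\nu_x=\int r\, d\nu_{lx}$. This holds for a.e.\ $x\in X$, hence by equivariance for a.e.\ $x\in \Sigma$. So $x\mapsto \int r\, d\nu_x$ is the required field.
\end{proof}

When $n=1$, every infinite subgroup of $G$ is $1$-unbounded by Lemma \ref{lem-zero} (ii), and the following lemma may be skipped.

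\begin{lem}\label{lem-prod}
There is a finite partition of $\Sigma$ into $(G\times H)$-invariant subsets, each of which, regarded as a coupling, has the following property: for every $i$ there is $j$ such that all infinite subgroups of $G_i$ are $j$-unbounded.
\end{lem}

\begin{proof}
The factors $G_i$ are normal, so the sets $\{ x: H_j^{G_i}(x)\neq \emptyset \}$ are $(G\times H)$-invariant by \eqref{eq-nat}. Pass to a non-null piece of the partition they generate. Let $J(i)$ be the set of $j$ for which $G_i$ is $j$-unbounded. For $j\notin J(i)$, there is now a $G_i$-field of probability measures on $H_j$. If $J(i)$ were empty, the product of these fields would contradict Lemma \ref{lem-zero} (ii).

We claim that the sets $J(i)$ are pairwise disjoint. Let $j\in J(i)$. By Lemma \ref{lem-max}, the finite sets $\E_j^{G_i}(x)$ and $\partial V_j^{G_i}(x)$ depend $G$-invariantly and $H$-equivariantly on $x$, where we put $\partial \emptyset =\emptyset$. The uniform measures on them are $G$-fields, so both sets are empty by Lemma \ref{lem-zero} (i). By (S3), $V_j^{G_i}(x)$ is then empty too. Thus every $G_i$-field on $V_j\sqcup \E_j$ is zero. By Lemma \ref{lem-limit}, no subgroup commuting with $G_i$ is $j$-unbounded, and the claim follows.

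Being $n$ disjoint non-empty subsets of $\{ 1,\ldots ,n\}$, the sets $J(i)$ are singletons. Let $J(i)=\{ j\}$ and let $K<G_i$ be infinite. The product of a non-zero $K$-field on $H_j$ with the above fields on the other factors would be a non-zero $K$-field on $H$. By Lemma \ref{lem-zero} (ii), $K$ is $j$-unbounded.
\end{proof}

\begin{prop}\label{prop-curve}
For every $a\in V$, there is a $G(a)$-field of probability measures on $V$.
\end{prop}

\begin{proof}
It suffices to work on one piece of the partition in Lemma \ref{lem-prod}. Fix $i$, and choose $j$ so that $\langle t_a\rangle$ is $j$-unbounded for all $a\in V_i$. The set $E_a(x)=\E_j^{\langle t_a\rangle}(x)$ has at most two points, and by \eqref{eq-nat},
\[E_a(gx)=E_{g^{-1}a}(x)\qquad (g\in G).\]
If $b\in V_i$ is disjoint from $a$, then $E_a(t_bx)=E_a(x)$. The uniform measure on $E_a(x)$ is therefore a $\langle t_b\rangle$-field, and so $E_a(x)\subset E_b(x)$. Since $C(M_i)$ is connected, $E_a(x)$ does not depend on $a\in V_i$. Hence it is $G$-invariant, and it is empty by Lemma \ref{lem-zero} (i).

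The group $G(a)$ centralizes $t_a$, so Lemma \ref{lem-limit} gives a $G(a)$-field of probability measures on $V_j\sqcup \E_j$. Its restriction to $\E_j$ is a $\langle t_a\rangle$-field, and is zero because $E_a(x)$ is empty.
\end{proof}

\noindent {\it Proof of Theorem \ref{thm-self}.}
Regard $\Sigma$ as a coupling of $G$ and $H$, and apply Proposition \ref{prop-curve} in both directions. For $a,b\in V$ we get maps $\sigma^a,\tau^b\colon \Sigma \to \Prob(V)$, where $\sigma^a$ is $G(a)$-invariant and $H$-equivariant, and $\tau^b$ is $H(b)$-invariant and $G$-equivariant.

The function $x\mapsto \sigma^a_x(\{ b\})$ is invariant under $G(a)\times H(b)$. Its integral over $\Sigma /H(b)$ equals $\int_X\sigma^a_x(Hb)\, dm\leq m(X)$. Consequently
\[\int_{\Sigma /H(b)}\sigma^a_x(\{ b\})\, \tau^b_x\, dm(x)\]
is a finite $G(a)$-invariant measure on $V$. By (S1) it is concentrated at $a$. Together with the symmetric statement, this shows that for a.e.\ $x$,
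\[\sigma^a_x(\{ b\})>0\ \Longrightarrow \ \tau^b_x=\delta_a,\qquad \tau^b_x(\{ a\})>0\ \Longrightarrow \ \sigma^a_x=\delta_b.\]
So all these measures are Dirac, and $\tau^b_x=\delta_{\Phi(x)b}$ defines a permutation $\Phi(x)$ of $V$ whose inverse is given by the $\sigma^a_x$.

The maps $\tau^b$ were chosen independently of the $\sigma^a$ and are determined by them. Hence $\tau^b$ is the only $H(b)$-invariant, $G$-equivariant map $\Sigma \to \Prob(V)$. For $g\in G^{\diamond}$ and $h\in H^{\diamond}$, the map $x\mapsto g^{-1}\tau^{hb}_{ghx}$ has the same two properties, and so it equals $\tau^b$. This is the asserted equivariance of $\Phi$.

It remains to see that $\Phi(x)\in \Aut(C)$. Let $a_1$, $a_2$ be disjoint curves and let $b_1$, $b_2$ be intersecting curves. The set
\[\Sigma'=\{ x\in \Sigma : \Phi(x)b_1=a_1,\ \Phi(x)b_2=a_2\}\]
is invariant under $G(a_1,a_2)$ and under $L=H(b_1,b_2)$. Its translates $h\Sigma'$, $h\in H/L$, are pairwise disjoint, so $m(\Sigma'/L)\leq m(X)$. The curve $b_3=t_{b_1}b_2$ is fixed by $L$ and differs from $b_1$ and $b_2$. Thus $x\mapsto \Phi(x)b_3$ pushes the measure on $\Sigma'/L$ forward to a finite $G(a_1,a_2)$-invariant measure on $V\setminus \{ a_1,a_2\}$. By (S1) this measure is zero, so $\Sigma'$ is null. Hence $\Phi(x)$ takes intersecting curves to intersecting curves for a.e.\ $x$. By symmetry, so does $\Phi(x)^{-1}$. \hfill $\square$

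\section{Orbit equivalence rigidity}\label{sec-oe}

We pass from actions to couplings by means of the following general fact.

\begin{thm}[{\cite[Theorem 3.3]{furman2}}]\label{thm-furman}
If ergodic standard actions $\Gamma \c X$ and $\Lambda \c Y$ of discrete groups are WOE, then there is a ME coupling $(\Omega ,m)$ of $\Gamma$ and $\Lambda$ with $\Omega /\Lambda \simeq X$ as a $\Gamma$-space and $\Omega /\Gamma \simeq Y$ as a $\Lambda$-space, up to scaling the measures. If the actions are OE, one can take $m(\Omega /\Lambda)=m(\Omega /\Gamma)$.
\end{thm}

\begin{lem}\label{lem-rho}
Let $\Gamma$ have finite index in $G^{\diamond}$, and let $\Omega$ be a ME coupling of $\Gamma$ and a discrete group $\Lambda$. Then there are a homomorphism $\rho \colon \Lambda \to \Aut(C)$ and a Borel map $\Psi \colon \Omega \to \Aut(C)$ such that
\[\Psi(\gamma \lambda x)=\pi(\gamma)\Psi(x)\rho(\lambda)^{-1}\quad \text{for all }\gamma \in \Gamma ,\ \lambda \in \Lambda \text{ and a.e.\ }x\in \Omega .\]
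\end{lem}

\begin{proof}
The induced coupling $G^{\diamond}\times_{\Gamma}\Omega$ of $G^{\diamond}$ and $\Lambda$ contains $\Omega$ as a non-null $(\Gamma \times \Lambda)$-invariant subset. So we may assume $\Gamma =G^{\diamond}$. The quotient of $\Omega \times \Omega$ by the diagonal action of $\Lambda$ is a ME coupling of $\Gamma$ with itself. Theorem \ref{thm-self} gives a $\Lambda$-invariant map $\Phi \colon \Omega \times \Omega \to \Aut(C)$ with $\Phi(gx,hy)=\pi(g)\Phi(x,y)\pi(h)^{-1}$. Put
\[\Theta(x,y,z)=\Phi(x,y)\Phi(y,z)\Phi(x,z)^{-1}.\]
This map is invariant under the diagonal action of $\Lambda$ and under the actions of $\Gamma$ on $y$ and on $z$. The quotient of $\Omega^3$ by these three actions has finite measure $m(\Omega /\Lambda)m(\Omega /\Gamma)^2$. The action of $\Gamma$ on $x$ preserves this measure and conjugates $\Theta$. So a.e.\ value $f$ of $\Theta$ has a finite $\pi(G)$-conjugacy class. For every $a\in V$, a finite index subgroup of $G(a)$ then fixes $f(a)$, whence $f(a)=a$ by (S1). Thus $\Theta =e$ a.e.

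By Fubini's theorem, we can fix $z$ so that $\Psi =\Phi(\cdot ,z)$ is $\Gamma$-equivariant and $\Phi(x,y)=\Psi(x)\Psi(y)^{-1}$ a.e. The $\Lambda$-invariance of $\Phi$ now reads
\[\Psi(\lambda x)^{-1}\Psi(x)=\Psi(\lambda y)^{-1}\Psi(y)\quad \text{for a.e.\ }(x,y).\]
Both sides are therefore equal to a constant $\rho(\lambda)$, and this formula shows that $\rho$ is a homomorphism.
\end{proof}

\noindent {\it Proof of Theorem \ref{thm-main}.}
Let $\Gamma \c X$ and $\Lambda \c Y$ be WOE ergodic standard actions. Take $\Omega$, $\rho$ and $\Psi$ from Theorem \ref{thm-furman} and Lemma \ref{lem-rho}. Since $\Aut(C)$ is countable, some fiber $\Psi^{-1}(f)$ has positive measure. Replacing $\Psi$ by $\Psi f^{-1}$ and $\rho$ by $f\rho f^{-1}$, we may assume that $D=\Psi^{-1}(e)$ has positive measure.

The group $N=\Gamma \cap \ker \pi$ is finite, and each $\Gamma$-orbit meets $D$ in at most $|N|$ points. So $m(D)<\infty$. The group $N'=\ker \rho$ preserves $D$ and has a fundamental domain, so it is finite too. Put
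\[\Gamma_1=\pi(\Gamma),\qquad \Lambda_1=\rho(\Lambda),\qquad \Delta =\Gamma_1\cap \Lambda_1.\]
The group $\Gamma_1\times \Lambda_1$ acts on $\Omega_1=\Omega /(N\times N')$, with $\Omega_1/\Lambda_1=X/N$ and $\Omega_1/\Gamma_1=Y/N'$. The map $\Psi$ descends to $\Omega_1$. Its fiber $D_1$ over $e$ is preserved by the diagonal action of $\Delta$.

Now $\Psi$ induces a $\Gamma_1$-equivariant map $X/N\to \Aut(C)/\Lambda_1$ whose fiber over the trivial coset has positive measure. The action on $X/N$ is ergodic and preserves a finite measure. So the map takes its values in the orbit $\Gamma_1/\Delta$ of that coset, and this orbit is finite. Hence $\Gamma_1\c X/N$ is induced from the action of the finite index subgroup $\Delta$ on the fiber, which is an ergodic standard action. Each $\Lambda_1$-orbit in $\Omega_1$ lying over the trivial coset meets $D_1$ exactly once. This identifies the action on the fiber with the diagonal action $\Delta \c D_1$.

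The same reasoning applies to the map $Y/N'\to \Gamma_1\backslash \Aut(C)$. It shows that $\Delta$ has finite index in $\Lambda_1$ and that $\Lambda_1\c Y/N'$ is also induced from $\Delta \c D_1$. The two given actions are therefore virtually conjugate. \hfill $\square$

\vspace{1em}

\noindent {\it Proof of Theorem \ref{thm-special}.}
Keep the above notation. By Theorem \ref{thm-ikl}, $N$ is trivial. It suffices to prove that $N'$ is trivial and $\Gamma_1=\Delta =\Lambda_1$. If $\alpha$ is aperiodic, then $\Delta =\Gamma_1$, because $\Gamma_1/\Delta$ is a finite quotient of $X$. Likewise $\Delta =\Lambda_1$ if $\beta$ is aperiodic. This settles (i).

In (ii), we have $m(\Omega /\Lambda)=m(D)/|N'|$ and $m(\Omega /\Gamma)=[\Lambda_1:\Delta]m(D)$. These numbers are equal, so $N'$ is trivial and $\Lambda_1=\Delta$.

If $\Lambda =\Gamma$, induce $\Omega$ on both sides to a coupling of $G^{\diamond}$ with itself, and use Theorem \ref{thm-self} in place of Lemma \ref{lem-rho}. Then $\rho =f\pi f^{-1}$ with $f\in \Aut(C)$, so $N'$ is trivial and $\Lambda_1=f\Gamma_1f^{-1}$. In (iii), $\Gamma_1\subset \Lambda_1$ and the two groups have the same finite index in $\Aut(C)$, so they are equal. In (iv), $\Gamma_1$ is normal in $\Aut(C)=\pi(G^{\diamond})$, and again $\Lambda_1=\Gamma_1$. \hfill $\square$

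\begin{rem}
In the proof of Theorem \ref{thm-main}, ergodicity is not needed for the finiteness of $N'$ or of $[\Gamma_1:\Delta]$. The argument therefore also gives Kida's measure equivalence rigidity theorem \cite{kida-mer}: any discrete group admitting a ME coupling with $G$ maps with finite kernel onto a finite index subgroup of $\Aut(C)$.
\end{rem}

\end{document}
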